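\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\G}{\Gamma}
\newcommand{\img}{\mathrm{img}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}
\newcommand{\qed}{\nolinebreak\hspace{\stretch{1}}$\Box$}

\begin{document}

\title{A short construction of group ring elements\\ with kernels of irrational dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Austin's theorem that kernels of rational
group ring elements take continuum many von Neumann dimensions. For
each $E\subseteq\bbN$ we exhibit a quotient of $\bbZ_2\wr\bfF_2$ in
which one fixed integral group ring element has a kernel of dimension
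$\frac18\sum_{n\in E}2^{-n}$. The kernel is found by solving three
linear equations directly in the regular representation.
\end{abstract}

\parskip 0pt

\tableofcontents

\parskip 7pt

\section{Introduction}

Let $\G$ be a countable group. Its rational group ring $\bbQ\G$ acts on
$\ell^2(\G)$ by left multiplication and generates the group von Neumann
algebra $L\G$. The kernel of an element of $\bbQ\G$ therefore has a von
Neumann dimension, which is a number in $[0,1]$. Atiyah's problem on
irrational $L^2$-Betti numbers~\cite{Ati76} leads to the following
question (see Chapter 10 of L\"uck~\cite{Luc02}):

\begin{quote}
Can the kernel of an element of $\bbQ\G$ have irrational von Neumann
dimension?
\end{quote}

Grigorchuk and \.Zuk~\cite{GriZuk01} found the unexpected dimension
$\frac13$ for the lamplighter group $\bbZ_2\wr\bbZ$, and Dicks and
Schick~\cite{DicSch02} recovered this value by an elementary
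calculation with projections. Austin~\cite{Aus13} then answered the
question by producing uncountably many different dimensions. Our
purpose is to give a simpler proof of his theorem.

Some notation is needed for the statement. Let $\bfF_2$ be the free
group on $a$ and $b$, let $\bbZ_2$ be the group of order two, and for a
set $X$ let $\bbZ_2^{\oplus X}$ be the $\bbZ_2$-vector space with basis
$(\delta_x)_{x\in X}$. The group $\bfF_2$ acts on
$\bbZ_2^{\oplus\bfF_2}$ by \textbf{left translation},
$g\cdot\delta_h=\delta_{gh}$, and hence also on the quotient by any
invariant subgroup. We put $\bbN=\{1,2,\ldots\}$ and order its subsets
\textbf{lexicographically}: $I<J$ if $I\neq J$ and the least element of
$I\triangle J$ belongs to $J$.

\begin{thm}[Austin]\label{thm:main}
To each $I\subseteq\bbN$ one can assign a left-translation-invariant
subgroup $V_I\leq\bbZ_2^{\oplus\bfF_2}$ and an element
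$Q_I\in\bbQ((\bbZ_2^{\oplus\bfF_2}/V_I)\rtimes\bfF_2)$ in such a way
that
\[I\mapsto\dim_{L((\bbZ_2^{\oplus\bfF_2}/V_I)\rtimes\bfF_2)}\ker(Q_I-4)\]
is strictly increasing for the lexicographic order.
\end{thm}

We obtain this from an exact formula.

\begin{thm}\label{thm:formula}
For each $E\subseteq\bbN$ there is a left-translation-invariant
subgroup $W_E\leq\bbZ_2^{\oplus\bfF_2}$ with the following property.
Let $\G:=(\bbZ_2^{\oplus\bfF_2}/W_E)\rtimes\bfF_2$, let $y\in\G$ be the
image of $\delta_e$, and let $z:=byb^{-1}$. Then
\[Q:=4a+(1+y)(1-z)(b-a)+(1-y)(1+z)\in\bbZ\G\]
satisfies
\[\dim_{L\G}\ker(Q-4)=\frac18\sum_{n\in E}2^{-n}.\]
\end{thm}

The group $\G$ is generated by $a$, $b$ and $y$, so binary expansion
gives the following.

\begin{cor}\label{cor:interval}
Every number in $[0,\frac18]$, and in particular some transcendental
number, is the von Neumann dimension of the kernel of an integral group
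ring element of a finitely generated group. \qed
\end{cor}

The simplification comes from the choice of $Q$. The equation $Qf=4f$
splits into three equations with coefficients $0$ and $1$, and these
show that $f$ is determined by its image under one projection. The
possible images can be written down at once, and their dimension is a
sum of traces of finite products of independent projections. Nothing
about $Q$ outside this one eigenspace has to be understood.

\subsubsection*{Remark}

The closest earlier proofs are those of Pichot, Schick and
\.Zuk~\cite{PicSchZuk15} and Grabowski~\cite{Gra14}. Both give explicit
formulas, and both realize every non-negative real number as the kernel
dimension of a matrix over a group ring. The first keeps the structure
of Austin's argument: a partition of a dual group according to patterns
in a Cayley graph, an eigenvalue calculation for weighted paths, and an
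extension lemma to find the measures of cylinder sets. The second
develops a spectral formula for measured groupoids and applies it to
Turing dynamical systems; see also Grabowski and
Schick~\cite{GraSch17}. None of these steps is needed below. Irrational
dimensions for individual wreath products, which do not yield a family
as in Theorem~\ref{thm:main}, were found by Lehner and
Wagner~\cite{LehWag13} and Grabowski~\cite{Gra16}.

Several of our ideas do come from this literature. Varying the
invariant subgroup while the operator recognizes local patterns is
Austin's idea. Cutting the identity into projections according to the
length of a run comes from Dicks and Schick. Our eigenvectors live on
two runs joined by one edge, as do those on the `hooks' of Pichot,
Schick and \.Zuk. From Grabowski we take the ideas of letting an
automorphism act as an oracle for a set of integers, and of relating a
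kernel dimension to the probability that an input is accepted. Our
contribution is the particular operator, and the direct computation
that it allows.

\section{Some preliminaries on dimension}

We use the following standard facts (see Chapter 1 of~\cite{Luc02}).
The algebra $L\G$ has a faithful normal trace $\tau$, whose value on an
element of $\bbQ\G$ is the coefficient of the identity. Like any von
Neumann algebra, $L\G$ contains the projection onto the kernel of each
of its elements, and also the partial isometry in the polar
decomposition of each of its elements. If the orthogonal projection
$\Pi_K$ onto a closed subspace $K\leq\ell^2(\G)$ lies in $L\G$, then by
definition $\dim_{L\G}K=\tau(\Pi_K)$.

\begin{lem}\label{lem:polar}
Let $K$ be such a subspace, and let $p,\pi\in L\G$ be projections. If
$p$ is injective on $K$ and $pK$ is a dense subspace of $\img(\pi)$,
then $\dim_{L\G}K=\tau(\pi)$.
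\end{lem}

\textbf{Proof}\quad The operator $p\Pi_K$ has kernel $K^\perp$, and the
closure of its image is $\img(\pi)$. The partial isometry $u\in L\G$ in
its polar decomposition therefore satisfies $u^\ast u=\Pi_K$ and
$uu^\ast=\pi$, and these have the same trace. \qed

\section{Introduction of the groups and the operator}

\subsection{Construction}

Fix $E\subseteq\bbN$. Let $X:=\bbZ\times\{0,1\}$ be a ladder, with
\textbf{rungs} $\{k\}\times\{0,1\}$, and let $\bfF_2$ act on it by
\[a\cdot(k,i):=(k-1,i),\qquad
b\cdot(k,i):=\begin{cases}(k,i)&\hbox{if }k\in E,\\
(k,1-i)&\hbox{if }k\notin E.\end{cases}\]
Since $0\notin E$, this action is transitive. Hence the equivariant
homomorphism
\[\bbZ_2^{\oplus\bfF_2}\to\bbZ_2^{\oplus X}:\
\delta_g\mapsto\delta_{g\cdot(0,0)}\]
is onto. Its kernel is invariant, and we take it to be $W_E$. Thus
\[\G=(\bbZ_2^{\oplus\bfF_2}/W_E)\rtimes\bfF_2
=\bbZ_2^{\oplus X}\rtimes\bfF_2.\]

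We write $\G$ multiplicatively, with
$g\delta_xg^{-1}=\delta_{g\cdot x}$. Let $y_k:=\delta_{(k,0)}$ and
$z_k:=\delta_{(k,1)}$. These are commuting involutions, and $y_0$ and
$z_0$ are the elements $y$ and $z$ of Theorem~\ref{thm:formula}. Define
\[p_k:=\tfrac14(1+y_k)(1-z_k),\qquad q_k:=\tfrac14(1-y_k)(1+z_k),\qquad
r_k:=\tfrac12(1+y_kz_k).\]
All of these are self-adjoint projections, and they commute with one
another. For each $k$ the three projections $p_k,q_k,r_k$ are mutually
orthogonal and have sum $1$. From the action on $X$ we read off two
rules:
\begin{itemize}
\item conjugation by $a$ sends $p_k,q_k,r_k$ to
$p_{k-1},q_{k-1},r_{k-1}$;
\item conjugation by $b$ fixes every $r_k$; it fixes $p_k$ and $q_k$ if
$k\in E$, and exchanges them if $k\notin E$. In particular,
$p_0b=bq_0$.
\end{itemize}

In this notation the element in Theorem~\ref{thm:formula} is
\[Q=4\big((1-p_0)a+p_0b+q_0\big).\]
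Let $K:=\ker(Q-4)$. Multiplying the equation $Qf=4f$ by $r_0$, $q_0$
and $p_0$ in turn, we see that $f\in K$ if and only if
\begin{align}
r_0af&=r_0f,\label{eq:r}\\
q_0af&=0,\label{eq:q}\\
p_0bf&=p_0f.\label{eq:p}
\end{align}

\textbf{Remark}\quad The following picture is not used in the proofs,
but it explains them. Think of the $k^{\mathrm{th}}$ rung as either
blank ($r_k$) or carrying a mark of type $p$ or $q$, and cut the ladder
into runs from one mark to the next. Equation~(\ref{eq:r}) makes $f$
constant along each run, and~(\ref{eq:q}) makes it vanish on a run that
ends at a mark of type $q$. Equation~(\ref{eq:p}) ties each run to a
partner of the same length $n$, obtained from it using $b$. If
$n\notin E$ then the two partners end at marks of opposite types, so
$f$ vanishes on both. If $n\in E$ then both may survive. \fin

\subsection{Decomposition according to the next mark}

For $n\geq1$ define the projections
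\[\bar p_n:=r_1\cdots r_{n-1}p_n,\qquad\bar q_n:=r_1\cdots r_{n-1}q_n,\]
where an empty product is $1$.

\begin{lem}\label{lem:partition}
The projections $\bar p_1,\bar q_1,\bar p_2,\bar q_2,\ldots$ are
mutually orthogonal, and their sum converges strongly to $1$. Also,
$\tau(p_0\bar p_n)=2^{-n-3}$.
\end{lem}

\textbf{Proof}\quad Orthogonality follows from that of $p_k$, $q_k$ and
$r_k$. The group $\bbZ_2^{\oplus X}$ is the direct sum of its subgroups
$\langle y_k,z_k\rangle$, so $\tau$ is multiplicative on products of
projections from distinct rungs. Since $\tau(p_k)=\frac14$ and
$\tau(r_k)=\frac12$, this gives the value of $\tau(p_0\bar p_n)$. It
also shows that the decreasing projections
\[1-\sum_{n=1}^N(\bar p_n+\bar q_n)=r_1\cdots r_N\]
have trace $2^{-N}$. As $\tau$ is faithful, their limit is $0$. \qed

\section{Computation of the eigenspace}

We now show that $p_0$ maps $K$ injectively onto a dense subspace of
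the image of the projection
\[\pi:=\sum_{n\in E}p_0\bar p_n\in L\G.\]

\begin{lem}\label{lem:injective}
If $f\in K$ and $p_0f=0$, then $f=0$.
\end{lem}

\textbf{Proof}\quad By~(\ref{eq:p}) we have $bq_0f=p_0bf=p_0f=0$, so
$q_0f=0$ as well. Hence $f=r_0f=r_0af$, by~(\ref{eq:r}). Since $a$ is
unitary, the projection $r_0$ preserves the norm of $af$, and so it
fixes $af$. Thus $f=af$. This makes $f\in\ell^2(\G)$ constant on every
coset $\langle a\rangle\gamma$, and these cosets are infinite, so
$f=0$. \qed

\begin{lem}\label{lem:into}
If $f\in K$, then $p_0f\in\img(\pi)$.
\end{lem}

\textbf{Proof}\quad First, $\bar q_nf=0$ for all $n\geq1$. Indeed,
$a\bar q_1f=q_0af=0$ by~(\ref{eq:q}), and if $\bar q_nf=0$
then~(\ref{eq:r}) gives
\[a\bar q_{n+1}f=\bar q_nr_0af=\bar q_nr_0f=r_0\bar q_nf=0.\]
Next, if $n\in\bbN\setminus E$ then $\bar p_nb=b\bar q_n$, and
so~(\ref{eq:p}) gives
\[\bar p_np_0f=\bar p_np_0bf=p_0b\bar q_nf=0.\]
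By Lemma~\ref{lem:partition} it follows that
\[p_0f=\sum_{n\geq1}(\bar p_n+\bar q_n)p_0f
=\sum_{n\in E}\bar p_np_0f=\pi f,\]
as required. \qed

\begin{lem}\label{lem:onto}
If $n\in E$ and $v\in\img(p_0\bar p_n)$, then $v=p_0f$ for some
$f\in K$.
\end{lem}

\textbf{Proof}\quad Put
\[w:=v+b^{-1}v,\qquad f:=w+aw+\cdots+a^{n-1}w.\]
Since $n\in E$, the element $b$ commutes with $\bar p_n$, and so
$b^{-1}v\in\img(q_0\bar p_n)$. Therefore $w$ is fixed by $\bar p_n$,
and hence by each of $r_1,\ldots,r_{n-1}$ and $p_n$. It follows that
$a^jw\in\img(r_0)$ for $1\leq j<n$ and that $a^nw\in\img(p_0)$. The
three components of $f$ are thus
\[p_0f=v,\qquad q_0f=b^{-1}v,\qquad r_0f=aw+\cdots+a^{n-1}w.\]
Now $af=r_0f+a^nw$, which gives~(\ref{eq:r}) and~(\ref{eq:q}), and
$p_0bf=bq_0f=v=p_0f$, which is~(\ref{eq:p}). \qed

\section{Evaluation of the von Neumann dimensions}

\textbf{Proof of Theorem~\ref{thm:formula}}\quad By
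Lemma~\ref{lem:injective}, $p_0$ is injective on $K$. By
Lemmas~\ref{lem:into} and~\ref{lem:onto}, $p_0K$ is a dense subspace of
$\img(\pi)$. Lemmas~\ref{lem:polar} and~\ref{lem:partition} and the
normality of $\tau$ now give
\[\dim_{L\G}K=\tau(\pi)=\sum_{n\in E}\tau(p_0\bar p_n)
=\frac18\sum_{n\in E}2^{-n},\]
as required. \qed

\textbf{Proof of Theorem~\ref{thm:main}}\quad Given $I\subseteq\bbN$,
apply Theorem~\ref{thm:formula} with $E:=\{2n:\ n\in I\}$. Let
$V_I:=W_E$, and let $Q_I$ be the resulting element $Q$. The dimension
of $\ker(Q_I-4)$ is then
\[\varphi(I):=\frac18\sum_{n\in I}4^{-n}.\]
If $I<J$ and $m$ is the least element of $I\triangle J$, then
$m\in J\setminus I$, and so
\[8\big(\varphi(J)-\varphi(I)\big)\geq4^{-m}-\sum_{n>m}4^{-n}
=\tfrac23\cdot4^{-m}>0.\]
Thus $\varphi$ is strictly increasing. \qed

\textbf{Remarks}\quad\textbf{1.}\quad Austin's operators are
self-adjoint, although his theorem does not require this. The same can
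be arranged here by replacing $Q$ with $4+(Q-4)^\ast(Q-4)\in\bbZ\G$,
which has the same eigenspace for the value $4$.

\quad\textbf{2.}\quad For an explicit transcendental dimension, take
$E=\{n!:\ n\geq1\}$ in Theorem~\ref{thm:formula}. This gives the
Liouville number $\frac18\sum_{n\geq1}2^{-n!}$. \fin

\section{Closing remarks}

The argument also recovers two of the refinements of Austin's theorem
obtained in~\cite{PicSchZuk15,Gra14}. First, the diagonal matrix with
$m$ entries equal to $Q-4$ has a kernel of dimension
$\frac m8\sum_{n\in E}2^{-n}$, and every non-negative real number has
this form. Second, the computation of the dimension used nothing about
$\bfF_2$ except its action on the ladder, which already forces $a$ to
have infinite order. The elements $a^kba^{-k}$ act on the ladder as
commuting involutions, so the action factors through $\bbZ_2\wr\bbZ$.
The same formula therefore holds, with the same proof, for the finitely
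generated solvable groups $\bbZ_2^{\oplus X}\rtimes(\bbZ_2\wr\bbZ)$.

On the other hand, the projections $p_k$, $q_k$ and $r_k$ all come from
finite subgroups, and the computation uses products of arbitrarily many
of them. The method thus gives no information about Atiyah's question
for groups whose finite subgroups have bounded order, and in particular
for torsion-free groups.

\end{document}
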